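\documentclass[12pt,twoside]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{innercustomtheorem}{Theorem}
\newenvironment{customtheorem}[1]
  {\renewcommand\theinnercustomtheorem{#1}\innercustomtheorem}
  {\endinnercustomtheorem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{pro&#8203;blem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bofh}{\cB(\cH)}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\spn}{\operat&#8203;orname{span}}

\title[Irreducible operators with the Smith-Ward property]{A classification of irreducible operators with the Smith-Ward property}
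\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An operator $T$ has the Smith-Ward property if every operator whose essential matrix ranges are the matrix ranges of $T$ has a compact perturbation with exactly these matrix ranges. Scherer showed that this property can fail, and Harris found many more counterexamples. We determine when it holds for all irreducible matrices, all irreducible compact operators and, more generally, all irreducible operators whose closed numerical range is larger than their essential numerical range. Such a $T$ has the Smith-Ward property if and only if $\spn\{I,T,T^*\}$ contains a rank one projection or is the operator system of an explicit rank one perturbation of the unilateral shift. In these two cases the operator system is $C^*$-nuclear. In every other case it detects nuclearity of $C^*$-algebras.
\end{abstract}

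\maketitle

\section{Introduction}

Let $T$ be a bounded operator on a separable Hilbert space $\cH$, possibly of finite dimension. Its \textbf{$n$-th matrix range} $W^n(T)$ consists of the images of $T$ under unital completely positive (ucp) maps into $M_n$. By a theorem of Arveson \cite{Ar72}, $T \mapsto R$ extends to a ucp map on the operator system
\[ \cS_T=\spn\{I,T,T^*\} \]
exactly when $W^n(R) \subseteq W^n(T)$ for all $n$. We write $\dot R$ for the image of $R$ in the Calkin algebra. Smith and Ward \cite{SW80} proved that a compact perturbation $R+K$ can be chosen with $W^n(R+K)=W^n(\dot R)$ for any finite set of values of $n$, and asked whether one $K$ can serve all $n$.

We say that $T$ has the \textbf{Smith-Ward property} if the answer is yes for every $R \in \cB(\ell^2)$ such that $W^n(\dot R)=W^n(T)$ for all $n$. Work of Paulsen \cite{Pa82} and Kavruk \cite{Ka14} turned this into a lifting problem: $T$ has the Smith-Ward property if and only if $\cS_T$ has the lifting property (LP).

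Following a four-dimensional construction of Harris \cite{Ha25}, Scherer \cite{Sch26} found an operator in $M_4(C_r^*(\mathbb{F}_2))$ without the Smith-Ward property. Harris \cite{Ha26} then found one in a matrix algebra over each finitely generated unital $C^*$-algebra without the local lifting property. He also constructed a three-dimensional \textbf{nuclearity detector}, that is, an operator system $\cS$ such that $\cS \otimes_{\min} \cA=\cS \otimes_{\max} \cA$ forces the unital $C^*$-algebra $\cA$ to be nuclear. (The first detectors, of dimension at least four, are due to Kavruk \cite{Ka15}.) Tian \cite{Ti26} showed that every ucp extension problem for a finite-dimensional operator system can be encoded in dimension three. All of these constructions store a difficult object in the entries of a specially designed operator. They do not decide the Smith-Ward problem for an operator that is given in advance.

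In this paper we decide it for a large class of operators. For $a>0$ and $\tau \in \bC$, define $S_{a,\tau}$ on the orthonormal basis $(e_n)_{n \geq 0}$ of $\ell^2$ by
\[ S_{a,\tau}e_0=\tau e_0+ae_1, \qquad S_{a,\tau}e_n=e_{n+1} \quad (n \geq 1). \]
An operator system $\cS$ is \textbf{$C^*$-nuclear} if $\cS \otimes_{\min} \cA=\cS \otimes_{\max} \cA$ for every unital $C^*$-algebra $\cA$.

\begin{customtheorem}{\ref{theorem: classification}}
Let $T \in \bofh$ be irreducible. If $\cH$ is infinite-dimensional, assume that $W^1(T) \neq W^1(\dot T)$. The following are equivalent.
\begin{enumerate}
\item $T$ has the Smith-Ward property.
\item $\cS_T$ has the LP.
\item $\cS_T$ is $C^*$-nuclear.
\item $\cS_T$ is not a nuclearity detector.
\item Either $\cS_T$ contains a rank one projection, or it is unitarily equivalent to $\cS_{S_{a,\tau}}$ for some $a>0$ and $\tau \in \bC$.
\end{enumerate}
\end{customtheorem}

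Here $W^1(T)$ is the closed numerical range and $W^1(\dot T)$ is the essential numerical range. We make no exactness assumption. For matrices and compact operators the hypothesis on numerical ranges is automatic and the shifts do not occur.

\begin{customtheorem}{\ref{theorem: matrices and compacts}}
An irreducible matrix or irreducible compact operator $T$ has the Smith-Ward property if and only if, for some real $\theta$, the operator $\operatorname{Re}(e^{i\theta}T)$ is a scalar plus an operator of rank at most one.
\end{customtheorem}

For example, the Volterra operator has the Smith-Ward property, and an irreducible $3 \times 3$ matrix has it exactly when the boundary of its numerical range contains a segment. The operators that fail it supply explicit three-dimensional nuclearity detectors, which were asked for in \cite{Ha26}. We do not classify reducible operators, and the hypothesis on numerical ranges cannot simply be deleted (Remark \ref{remark: hypothesis}).

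Two other recent results are close in spirit. Roydor \cite{Ro26} proves that exact $C^*$-algebras with the local lifting property are nuclear, and Dor-On and Russell \cite{DR26} exhibit graph operator systems that are not $C^*$-nuclear. We use neither. The idea of controlling a dilation by linear equations on the kernel of a positive matrix comes from the study of free spectrahedra \cite{EHKM18}. The step-by-step construction in Lemma \ref{lemma: orthogonal vector} was suggested by the dilations of pure matrix states in \cite{DK15}.

Section \ref{section: nuclear} shows that both families in (5) are $C^*$-nuclear. Section \ref{section: criterion} proves that a three-dimensional operator system is a nuclearity detector unless certain finite-dimensional subspaces have an unexpected invariance. In Section \ref{section: classification} we show that this invariance forces (5).

\section{Two families of $C^*$-nuclear operator systems}\label{section: nuclear}

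This section collects the facts about tensor products that we need and proves the positive half of the classification. Inner products are linear in the first variable. An operator is \textbf{strictly positive} if it is positive and invertible.

Let $\cS \subseteq \bofh$ be a finite-dimensional operator system and $\cA$ a unital $C^*$-algebra. An element $X \in \cS \otimes M_m(\cA)$ is positive for the minimal tensor product if it is positive in $\bofh \otimes_{\min} M_m(\cA)$. By \cite{KPTT11}, it is positive for the maximal tensor product if and only if, for every $\delta>0$,
\begin{equation}\label{equation: max cone}
X+\delta I=V^*YV \quad \text{for some } k, \ Y \in (\cS \otimes M_k)_+ \text{ and } V \in M_{k,m}(\cA).
\end{equation}
Here and below we write $V$ for $I \otimes V$. The maximal cone is closed under norm limits. So, to prove that $\cS$ is $C^*$-nuclear, it is enough to show that for every $\cA$ each strictly positive $X \in \cS \otimes \cA$ is a limit of elements $V^*YV$.

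The following lemma is known.

\begin{lemma}\label{lemma: easy implications}
An operator $T$ has the Smith-Ward property if and only if $\cS_T$ has the LP. If $\cS_T$ is $C^*$-nuclear, then it has the LP. If it has the LP, then it is not a nuclearity detector.
\end{lemma}

\begin{proof}
Suppose that $\cS_T$ has the LP and that $W^n(\dot R)=W^n(T)$ for all $n$. A ucp lift of $T \mapsto \dot R$ sends $T$ to some $R+K$, and then $W^n(\dot R) \subseteq W^n(R+K) \subseteq W^n(T)$.

If $\cS_T$ fails the LP, then some ucp map $T \mapsto \dot R_0$ into the Calkin algebra has no ucp lift \cite[Proposition~7.4]{Ka14}. Put $R=R_0 \oplus T \oplus T \oplus \cdots$, so that $W^n(\dot R)=W^n(T)$ for all $n$. If $R+K$ had these matrix ranges, then $T \mapsto R+K$ would be ucp, and its compression to the first summand would be a lift.

Finally, a finite-dimensional operator system $\cS$ has the LP if and only if $\cS \otimes_{\min} \cB(\ell^2)=\cS \otimes_{\max} \cB(\ell^2)$ \cite[Section~8]{KPTT13}, and $\cB(\ell^2)$ is not nuclear \cite{Wa76}.
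\end{proof}

\begin{proposition}\label{proposition: rank one}
If $\cS_T$ contains a rank one projection $e$, then $\cS_T$ is $C^*$-nuclear.
\end{proposition}

\begin{proof}
We may assume that $\dim \cH \geq 2$. Let $\rho$ be a unit vector in the range of $e$ and write $\cS_T=\spn\{I,A,e\}$ with $A=A^*$. After subtracting a scalar from $A$, we have $\la A\zeta,\zeta \ra=0$ for some unit vector $\zeta \perp \rho$.

Let $X=I \otimes X_0+A \otimes X_1+e \otimes X_2$ be strictly positive, with $X_j \in \cA$ self-adjoint. Compressing to $\zeta$ shows that $X_0$ is strictly positive, so we may conjugate by $X_0^{-1/2}$ and assume that $X_0=1$. Let $A_0$ be the compression of $A$ to $\rho^\perp$ and put $v=(I-e)A\rho$. Since $I \otimes 1+A_0 \otimes X_1$ is strictly positive, so is $I+tA_0$ for each $t$ in the spectrum of $X_1$. For these $t$ define
\[ f(t)=t^2\la (I+tA_0)^{-1}v,v \ra-1-t\la A\rho,\rho \ra, \qquad p(t)=I+tA+f(t)e. \]
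The Schur complement of $p(t)$ onto $\bC\rho$ is zero, so $p(t) \in (\cS_T)_+$. The Schur complement of $X$ is $X_2-f(X_1)$, which is therefore positive. Now
\[ X=p(X_1)+e \otimes (X_2-f(X_1)), \]
and $p(X_1)$ is a limit of sums $\sum_i p(t_i) \otimes g_i(X_1)$, where the $g_i$ form partitions of unity. Hence $X$ lies in the maximal cone.
\end{proof}

For the second family we combine a Riccati equation of the kind used by Ando \cite{An73} with the classical model of a strict contraction as part of a backward shift.

\begin{proposition}\label{proposition: shifts}
For $T=S_{a,\tau}$, the operator system $\cS_T$ is $C^*$-nuclear.
\end{proposition}

\begin{proof}
Let $S=S_{1,0}$ be the unilateral shift, $e=I-SS^*$ and $D=\operatorname{diag}(a^{-1},1,1,\dots)$. Then $DTD=S+a^{-2}\tau e$ and $D^2=I+(a^{-2}-1)e$. For a pair $R=(R_0,R_1)$ of matrices of equal size over $\cA$ or over $\bC$, put
\[ \Psi(R)=I \otimes (R_0^*R_0+R_1^*R_1)+T \otimes R_1^*R_0+T^* \otimes R_0^*R_1. \]
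Write $|F|^2=F^*F$ and $\kappa=a^2+|\tau|^2-1$. Expanding gives
\begin{equation}\label{equation: shift identity}
D\Psi(R)D=|I \otimes R_0+S^* \otimes R_1|^2+e \otimes Q(R),
\end{equation}
where $a^2Q(R)=|R_1+\tau R_0|^2-\kappa |R_0|^2$. In particular, $\Psi(R) \geq 0$ whenever $Q(R) \geq 0$.

Let $X=I \otimes X_0+T \otimes X_1+T^* \otimes X_1^*$ be strictly positive. The compression of $DXD$ to $e_0^\perp$ is a copy of the Toeplitz operator $\Theta=I \otimes X_0+S \otimes X_1+S^* \otimes X_1^*$, which is thus strictly positive. Let $Z \in \cA$ be the inverse of the $(0,0)$ entry of $\Theta^{-1}$. Since $\Theta$ is also a copy of its own compression to $e_0^\perp$, the Schur complement formula gives $Z=X_0-X_1^*Z^{-1}X_1$. For $R_0=Z^{-1/2}X_1$ and $R_1=Z^{1/2}$ we obtain $X=\Psi(R)$, and the first term on the right of \eqref{equation: shift identity} is $\Theta-e \otimes Z$. So $Q(R)$ is the Schur complement of $DXD$ onto $\bC e_0$, and it is strictly positive.

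If $\kappa \leq 0$, take the scalar rows $R_0'=(1 \ \ 0)$ and $R_1'=(0 \ \ 1)$. Then $\Psi(R') \geq 0$ and $X=V^*\Psi(R')V$, where $V$ is the column with entries $R_0,R_1$.

If $\kappa>0$, put $F_0=R_1+\tau R_0$ and $F_1=\sqrt{\kappa}R_0$. As $|F_0|^2-|F_1|^2$ is strictly positive, $C=F_1(F_0^*F_0)^{-1}F_0^*$ satisfies $\|C\|<1$ and $CF_0=F_1$. Let $V_k$ be the column with entries $(1-C^*C)^{1/2}C^nF_0$ for $0 \leq n<k$. Let $F_0'=I_k$ and let $F_1'$ be the backward shift on $\bC^k$. Telescoping shows that
\[ V_k^*(F_i')^*F_j'V_k \to F_i^*F_j \qquad (i,j=0,1). \]
Let $R'$ be the pair in $M_k$ related to $F'$ as $R$ is to $F$. Then $a^2Q(R')=I_k-|F_1'|^2 \geq 0$, so $\Psi(R') \geq 0$, and $V_k^*\Psi(R')V_k \to X$.
\end{proof}

\section{A criterion for detecting nuclearity}\label{section: criterion}

Throughout this section $\cS \subseteq \bofh$ is a three-dimensional operator system. Our aim is a linear-algebraic condition that must hold unless $\cS$ is a nuclearity detector. It involves the following approximate kernels.

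Let $\cK \subseteq \cH^m$ be a non-zero finite-dimensional subspace, with projection $P$. We call $\cK$ \textbf{isolated} if for every $\delta>0$ there is $X \in M_m(\cS)$ with
\[ X \geq I-P \quad \text{and} \quad \|PXP\| \leq \delta. \]
No bound on $\|X\|$ is required. If a positive Fredholm element of $\cS$ has a non-zero kernel, then that kernel is isolated. Direct sums of isolated subspaces are isolated.

\begin{lemma}\label{lemma: absorption}
Let $\cK \subseteq \cH^m$ be isolated, with projection $P$. Let $L$ be a self-adjoint operator on $\cH^m \otimes \cL$, for some Hilbert space $\cL$, whose compression to $\cK \otimes \cL$ is positive. For every $\delta>0$ there is a self-adjoint $X \in M_m(\cS)$ with $X \otimes 1+L \geq 0$ and $\|PXP\| \leq \delta$.
\end{lemma}

\begin{proof}
By the Cauchy-Schwarz inequality, $L+C(I-P) \otimes 1+\delta/2 \geq 0$ for some $C>0$. Take $X=CX'+\delta/2$, where $X' \geq I-P$ and $\|PX'P\| \leq \delta/(2C)$.
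\end{proof}

\begin{lemma}\label{lemma: operations}
Let $\cK \subseteq \cH^m$ be isolated.
\begin{enumerate}
\item[(a)] If $Z \in M_m(\cS)$ is self-adjoint, then the top eigenspace of the compression of $Z$ to $\cK$ is isolated.
\item[(b)] If $h \in M_{1,m}(\cS)$ and $\cK'$ is the top eigenspace of the compression of $h^*h$ to $\cK$, then $\{(v,hv):v \in \cK'\} \subseteq \cH^{m+1}$ is isolated.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ be $Z$ or $h^*h$. Let $\lambda$ be the top eigenvalue of its compression to $\cK$, and $P'$ the projection onto the top eigenspace. For large $c>0$, the compression of $c(\lambda-G)-(I-P')$ to $\cK$ is positive. By Lemma \ref{lemma: absorption}, for each $\delta>0$ there is $X \in M_m(\cS)$ with
\[ X+c(\lambda-G) \geq I-P' \quad \text{and} \quad \|P'(X+c(\lambda-G))P'\| \leq \delta. \]
This proves (a). For (b), the quadratic form of
\[ \begin{pmatrix} X+c\lambda & -ch^* \\ -ch & cI \end{pmatrix} \in M_{m+1}(\cS) \]
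at $(v,u)$ is $\la (X+c(\lambda-h^*h))v,v \ra+c\|u-hv\|^2$. On the graph of $h|_{\cK'}$ it is at most $\delta\|v\|^2$. Everywhere it is at least $\|(I-P')v\|^2+c\|u-hv\|^2$. This dominates a positive multiple, independent of $\delta$, of the squared distance from $(v,u)$ to that graph.
\end{proof}

A subspace $U \subseteq \cH$ is a \textbf{support} if it is spanned by the coordinates of a vector $v \in \cH^m$ for which $\bC v$ is isolated. We write $\cS U$ for the span of $\{yu:y \in \cS, \ u \in U\}$. Note that $\cS U=\{hv:h \in M_{1,m}(\cS)\}$. Two supports $U$ and $U'$ are \textbf{linked} if $U$ is not orthogonal to $\cS U'$. This relation is symmetric and reflexive.

\begin{theorem}\label{theorem: criterion}
Suppose that $\cS$ is not a nuclearity detector. Let $x \in \cS$ be strictly positive, and let $\mathcal{U}$ be a finite set of pairwise linked supports. Then there is $\beta \in \cS \setminus \bC x$ such that
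\[ \beta x^{-1}(\cS U) \subseteq \cS U \quad \text{for all } U \in \mathcal{U}. \]
\end{theorem}

\begin{proof}
We assume that no such $\beta$ exists and that $\cS \otimes_{\min} \cA=\cS \otimes_{\max} \cA$, and we prove that $\cA$ is nuclear. Let $\cA$ act on $\cL$ in its universal representation.

\medskip
\noindent\emph{Step 1: the fixed data.} Choose a functional $\omega$ on $\cS$ that is positive on each non-zero positive element, with $\omega(x)=1$. Let $A_1,A_2$ be a self-adjoint basis of $\ker\omega$. By compactness there is $C_0$ such that $|c_j| \leq C_0c_0$ whenever $c_0x+c_1A_1+c_2A_2 \geq 0$. Thus, if $Y=x \otimes Y_0+\sum_j A_j \otimes Y_j$ is positive in $\cS \otimes M_k$, then $\pm Y_j \leq C_0Y_0$. Moving $Y_0^{1/2}$ into $V$, we may therefore require in \eqref{equation: max cone} that
\begin{equation}\label{equation: monic}
Y=x \otimes I_k+A_1 \otimes a_1+A_2 \otimes a_2, \qquad a_j=a_j^* \in M_k, \quad \|a_j\| \leq C_0.
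\end{equation}

Choose a finite spanning set in each $\cS U$ and list all of these vectors as $g_1,\dots,g_r$. Say $g_i \in \cS U_i$, where the $U_i \in \mathcal{U}$ are repeated as needed. Write $g_i=h_iv_i$, where $v_i \in \cH^{m_i}$ is a unit vector that exhibits $U_i$ as a support and $h_i \in M_{1,m_i}(\cS)$. Let $q_i$ be the projection onto $(\cS U_i)^\perp$. Our assumption says that the two vectors
\begin{equation}\label{equation: independent}
(q_iA_1x^{-1}g_i)_{i=1}^r \quad \text{and} \quad (q_iA_2x^{-1}g_i)_{i=1}^r
\end{equation}
in $\cH^r$ are linearly independent.

Put $m=\sum_i m_i$ and $h=(h_1,\dots,h_r) \in M_{1,m}(\cS)$, and regard $v_i$ as lying in the $i$-th block of $\cH^m$. The subspace $\cK=\spn\{v_1,\dots,v_r\}$ is isolated. Since the supports are linked, for each pair $(i,j)$ some element of $M_m(\cS)$ with a single non-zero entry compresses to a non-zero multiple of the $(i,j)$ matrix unit of $\cB(\cK)$. So compression maps $M_m(\cS)$ onto $\cB(\cK)$.

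\medskip
\noindent\emph{Step 2: a positive element.} Let $s_1,s_2 \in M_N(\cA)$ be self-adjoint contractions, and put
\[ x_s=x \otimes 1+\eta(A_1 \otimes s_1+A_2 \otimes s_2). \]
The number $\eta>0$ will be fixed in Step 3; for now it is small enough that $x_s \geq \frac12 x \otimes 1$. Below, $C$ denotes various constants that depend only on the data of Step 1.

Let $M=(h \otimes 1)^*x_s^{-1}(h \otimes 1)$. By Step 1 there is a self-adjoint $Z \in M_m(\cS) \otimes M_N(\cA)$ with the same compression to $\cK \otimes \cL^N$ as $M$. Given $0<\delta<1$, Lemma \ref{lemma: absorption} provides $X \in M_m(\cS)$ with $X \otimes 1+Z-M \geq 0$ and $\la Xv_i,v_i \ra \leq \delta$ for all $i$. By the Schur complement criterion,
\[ \mathbf{X}=\begin{pmatrix} x_s & h \otimes 1 \\ h^* \otimes 1 & X \otimes 1+Z \end{pmatrix} \geq 0. \]
All entries of $\mathbf{X}$ lie in $\cS \otimes \cA$. Hence $\mathbf{X}+\delta I=V^*YV$, with $Y \geq 0$ as in \eqref{equation: monic} and $V$ a matrix over $\cA$. Split $V=(V_0 \ \ V_1)$ according to the blocks of $\mathbf{X}$, so that $V_0 \in M_{k,N}(\cA)$. Applying $\omega$ to the upper left block gives
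\begin{equation}\label{equation: almost isometry}
V_0^*V_0=(1+\delta\omega(I))1.
\end{equation}

\medskip
\noindent\emph{Step 3: $V_0$ almost intertwines.} Put $\beta_j=a_jV_0-\eta V_0s_j$ and $b=\max_j\|\beta_j\|$, so that
\begin{equation}\label{equation: defect}
YV_0=V_0x_s+A_1 \otimes \beta_1+A_2 \otimes \beta_2.
\end{equation}
For a unit vector $\zeta \in \cL^N$, consider $\xi=(-x_s^{-1}(g_i \otimes \zeta), \ v_i \otimes \zeta)$. We have
\[ \la \mathbf{X}\xi,\xi \ra=\la (X \otimes 1+Z-M)(v_i \otimes \zeta),v_i \otimes \zeta \ra=\la Xv_i,v_i \ra \leq \delta. \]
Therefore $\la YV\xi,V\xi \ra \leq C\delta$. As $0 \leq Y \leq C$, it follows that $\|YV\xi\| \leq C\sqrt{\delta}$.

Now apply $q_i \otimes 1$ to $YV\xi$. This annihilates $YV_1(v_i \otimes \zeta)$, which lies in $\cS U_i \otimes \cL^k$. It also annihilates $g_i \otimes V_0\zeta$. By \eqref{equation: defect}, what remains is
\[ \Big\|\sum_j (q_iA_j \otimes \beta_j)x_s^{-1}(g_i \otimes \zeta)\Big\| \leq C\sqrt{\delta}. \]
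Since $\|x_s^{-1}-x^{-1} \otimes 1\| \leq C\eta$, we obtain
\[ \Big\|\sum_j q_iA_jx^{-1}g_i \otimes \beta_j\zeta\Big\| \leq C\sqrt{\delta}+C\eta b \qquad (1 \leq i \leq r). \]
The independence of the vectors \eqref{equation: independent} now gives $b \leq C\sqrt{\delta}+C\eta b$. Fix $\eta$ so that $C\eta \leq \frac12$ for this last constant. Then $b \leq 2C\sqrt{\delta}$.

\medskip
\noindent\emph{Step 4: injectivity.} Define a completely positive map $\Phi_\delta:\cB(\cL) \to \cB(\cL^N)$ by $\Phi_\delta(y)=V_0^*(I_k \otimes y)V_0$. The scalar matrices $a_j$ commute with $I_k \otimes y$, so
\[ \eta\|\Phi_\delta(y)s_j-s_j\Phi_\delta(y)\| \leq 2b\|V_0\|\|y\|. \]
For $y \in \cA'$ we have $\Phi_\delta(y)=V_0^*V_0(I_N \otimes y)$. Let $\delta \to 0$ and use \eqref{equation: almost isometry}. A point-ultraweak cluster point of the $\Phi_\delta$ is a ucp map $\Phi$ whose range commutes with $s_1$ and $s_2$, and which satisfies $\Phi(y)=I_N \otimes y$ on $\cA'$.

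Let $F \subseteq \cA$ be finite. For a suitable $N$, the algebra $M_N(C^*(1,F))$ is generated by the identity and two self-adjoint contractions (see, for example, \cite[Proposition~2.1]{Ha26}). Using these as $s_1,s_2$, we get a ucp map $\cB(\cL) \to C^*(1,F)'$ that fixes $\cA'$. A cluster point of these maps, as $F$ increases, is a conditional expectation onto $\cA'$. Thus $\cA'$ is injective, and so is its commutant $\cA^{**}$. This implies that $\cA$ is nuclear (see \cite{CE77,BO08}).
\end{proof}

\section{The classification}\label{section: classification}

We now extract the structure of $T$ from Theorem \ref{theorem: criterion}. Until Theorem \ref{theorem: classification} we assume that
\begin{equation}\label{equation: standing}
T \text{ is irreducible}, \quad \dim \cH \geq 3, \quad \cS=\cS_T \text{ is not a nuclearity detector}.
\end{equation}
Then $\dim \cS=3$, and $\cS$ has no proper non-zero closed invariant subspace. In particular $\dim \cS u \geq 2$ for each $u \neq 0$, so
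\begin{equation}\label{equation: annihilator}
\text{the elements of } \cS \text{ that annihilate } u \text{ form a space of dimension at most one}.
\end{equation}
Let $\Omega$ be the set of strictly positive elements of $\cS$. For a support $U$ and $x \in \Omega$, put
\[ \ell_U(x)=\{y \in \cS: yx^{-1}(\cS U) \subseteq \cS U\}. \]
This is a subspace containing $x$.

\begin{lemma}\label{lemma: lines}
Let $U$ be a support with $\cS U \neq \cH$.
\begin{enumerate}
\item[(a)] $\dim \ell_U(x)=2$ for all $x \in \Omega$.
\item[(b)] If $U'$ is a support linked to $U$ and $\cS U' \neq \cH$, then $\ell_U=\ell_{U'}$.
\item[(c)] Suppose that $p \in \cS$ is self-adjoint and annihilates a non-zero vector $u \perp \cS U$. Then $p \in \ell_U(x)$ for all $x \in \Omega$, and $p\cH \subseteq \cS U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $E=\cS U$ and $\ell=\ell_U$. If $I \in \ell(x)$, then $x^{-1}E=E$, because $E$ is finite-dimensional. So $\ell(x)=\cS$ would make $E$ invariant under $\cS$. Thus $\dim \ell(x) \leq 2$, and (a) and (b) follow from Theorem \ref{theorem: criterion}.

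Let $\mathcal{N}$ be the closed span of the spaces $x^{-1}E$ for $x \in \Omega$; it contains $E$. We claim that $\mathcal{N}=\cH$. If $I \in \ell(x)$, then $xE=E$, that is, $x \in \ell(I)$. By (a), these $x$ are nowhere dense in $\Omega$. For every other $x$ we have $\cS=\ell(x)+\bC I$, so that
\[ \cS x^{-1}E \subseteq E+x^{-1}E \subseteq \mathcal{N}. \]
By continuity $\mathcal{N}$ is invariant under $\cS$, which proves the claim.

For (c), suppose that $p \notin \ell(x)$. Then $\cS=\ell(x)+\bC p$, so $x^{-1}E \subseteq \cS x^{-1}E \subseteq E+p\cH$. This space is orthogonal to $u$. The set of such $x$ is open. If it were non-empty, then $u \perp x^{-1}E$ for all $x \in \Omega$ by analyticity, contradicting the claim. Hence $px^{-1}E \subseteq E$ for all $x \in \Omega$, and the claim gives $p\cH \subseteq E$.
\end{proof}

Call $p \in \cS$ \textbf{smooth} if it is positive, Fredholm and not invertible, and every element of $\cS$ compresses to a scalar on $\ker p$. The next lemma will let us rule out multiple eigenvalues.

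\begin{lemma}\label{lemma: orthogonal vector}
If $p$ is smooth and $\dim \ker p \geq 2$, then there are a support $U$ and non-zero vectors $w,w' \in \ker p$ with $w \in U$ and $w' \perp \cS U$.
\end{lemma}

\begin{proof}
Choose $h=h^*$ so that $\{I,p,h\}$ is a basis of $\cS$. List all words in $p$ and $h$ by increasing length as $g_1=I$, $g_2=h$, $g_3=p,\dots$. Each $g_{m+1}$ has the form $zg_i$ with $z \in \{p,h\}$ and $i \leq m$. We construct non-zero subspaces $\ker p=W_1 \supseteq W_2 \supseteq \cdots$ such that
\[ \cK_m=\{(g_1w,\dots,g_mw):w \in W_m\} \]
is isolated and every element of $M_m(\cS)$ compresses to a scalar on $\cK_m$. This holds for $m=1$. Given $W_m$, apply Lemma \ref{lemma: operations}(b) to the row with $z$ in position $i$ and zeros elsewhere. Then apply Lemma \ref{lemma: operations}(a) as long as some compression is not scalar. The dimension drops each time, so we arrive at $\cK_{m+1}$.

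The matrix unit $e_{1,1} \otimes I$ compresses to a scalar on $\cK_m$, so the natural map $W_m \to \cK_m$ preserves orthogonality. Consequently, for orthogonal $w,w' \in W_m$,
\begin{equation}\label{equation: orthogonality}
\la yg_iw,g_jw' \ra=0 \qquad (y \in \cS, \ \ i,j \leq m).
\end{equation}
If $\dim W_m \geq 2$ for all $m$, then the $W_m$ stabilize, and \eqref{equation: orthogonality} gives a non-zero vector that is not cyclic for $\cS$. This is impossible. So there is $m$ with $\dim W_m \geq 2$ and $W_{m+1}=\bC w$. Choose a non-zero $w' \in W_m$ orthogonal to $w$, and let $U$ be the support spanned by $g_1w,\dots,g_{m+1}w$.

It remains to check that $U$ is orthogonal to $\cS w'=\spn\{w',hw'\}$. By \eqref{equation: orthogonality}, $g_jw \perp \cS w'$ for $j \leq m$, and $g_{m+1}w=zg_iw \perp w'$. If $m \geq 2$, then \eqref{equation: orthogonality} also gives $zg_iw \perp g_2w'=hw'$. If $m=1$, then by construction $w$ is an eigenvector of the compression of $h^2$ to $\ker p$. So $\la hw,hw' \ra=0$ in this case too.
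\end{proof}

\begin{proposition}\label{proposition: special vector}
Assume \eqref{equation: standing}, and suppose that $\cS$ contains a non-zero positive Fredholm element that is not invertible. Then there is a unit vector $\rho$ such that $\dim \cS x^{-1}\rho \leq 2$ for all $x \in \Omega$.
\end{proposition}

\begin{proof}
The cone $\cS_+$ has a planar convex body as a base. By hypothesis, the boundary of this base contains an arc of Fredholm elements. All but countably many points $p$ of the arc have a unique supporting line, and hence only one state of $\cS$ vanishes at $p$. Then all unit vectors in $\ker p$ give the same state, so $p$ is smooth. Thus there are infinitely many pairwise non-proportional smooth elements.

Suppose that two of them, $p_1$ and $p_2$, have kernels of dimension at least two. Take $U_i,w_i,w_i'$ from Lemma \ref{lemma: orthogonal vector}. By Lemma \ref{lemma: lines}(c), $p_i \in \ell_{U_i}(x)$ for all $x \in \Omega$, and $p_2\cH \subseteq \cS U_2$. By \eqref{equation: annihilator} we have $p_2w_1 \neq 0$, so $w_1$ is not orthogonal to $p_2\cH$. Hence $U_1$ and $U_2$ are linked. By Lemma \ref{lemma: lines}(b), $\ell_{U_1}(x)$ contains $x$, $p_1$ and $p_2$ for every $x \in \Omega$. This contradicts Lemma \ref{lemma: lines}(a).

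So some positive Fredholm $p \in \cS$ has a one-dimensional kernel $\bC w$. By continuity of the spectral projection for an isolated eigenvalue, a nearby boundary point $q \notin \bC p$ of $\cS_+$ has a one-dimensional kernel $\bC w'$ with $\la w,w' \ra \neq 0$. We take $w$ and $w'$ to be unit vectors. The spaces $\bC w$ and $\bC w'$ are linked supports, and $\cS w$ and $\cS w'$ are two-dimensional. By Lemma \ref{lemma: lines}, they define the same two-dimensional space $\ell(x)$ for each $x \in \Omega$.

We show that $\cS w \cap \cS w'$ is one-dimensional. Fix a complement $\mathcal{C}$ of $\bC q$ in $\cS$. For $\varepsilon>0$ choose $\beta_\varepsilon \in \mathcal{C} \cap \ell(q+\varepsilon)$ of norm one. Then
\[ \beta_\varepsilon\, \varepsilon(q+\varepsilon)^{-1}w \in \cS w, \qquad \text{and} \qquad \varepsilon(q+\varepsilon)^{-1}w \to \la w,w' \ra w' \quad (\varepsilon \to 0). \]
A cluster point $\beta \in \mathcal{C}$ satisfies $\beta w' \in \cS w$, and $\beta w' \neq 0$ by \eqref{equation: annihilator}. So the intersection is non-zero. On the other hand, $w$ and $w'$ are independent by \eqref{equation: annihilator}. If $\cS w=\cS w'$, then this space would equal $\spn\{w,w'\}$ and would be invariant under $\cS$, which is impossible since $\dim \cH \geq 3$.

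Let $\rho$ be a unit vector spanning the intersection. Then $\ell(x)x^{-1}\rho \subseteq \bC\rho$. As $\ell(x)$ has codimension one in $\cS$, we get $\dim \cS x^{-1}\rho \leq 2$.
\end{proof}

\begin{proposition}\label{proposition: normal form}
Assume \eqref{equation: standing}, and let $\rho$ be a unit vector with $\dim \cS x^{-1}\rho \leq 2$ for all $x \in \Omega$. Then $\cS$ contains the projection $e$ onto $\bC\rho$, or $\cS$ is unitarily equivalent to some $\cS_{S_{a,\tau}}$.
\end{proposition}

\begin{proof}
Let $y_1,y_2,y_3$ be a basis of $\cS$. The function $x \mapsto y_1x^{-1}\rho \wedge y_2x^{-1}\rho \wedge y_3x^{-1}\rho$ is holomorphic on $\{x \in \cS:\|x-I\|<1\}$ and vanishes at the self-adjoint points. So it vanishes identically.

Let $A \in \cS$ satisfy $A\rho \notin \bC\rho$, and put $u(s)=(I-sA)^{-1}\rho$ for small $s \in \bC$. For $s \neq 0$, the vectors $\rho$ and $u(s)$ are independent and lie in $\cS u(s)$. Hence
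\begin{equation}\label{equation: plane}
\cS u(s)=\spn\{\rho,u(s)\}.
\end{equation}
It follows that the closed span of the $u(s)$ is invariant under $\cS$, and so it is $\cH$. Since $\dim \cS\rho \leq 2$, there is a non-zero $b \in \cS$ with $b\rho=0$.

\medskip
\noindent\emph{Case 1: $b^*\rho=0$.} By \eqref{equation: annihilator} we may take $b=b^*$. Choose any $A$ as above and put $u_0(s)=(I-e)u(s)$. The vector $bu_0(s)=bu(s)$ is orthogonal to $\rho$, so \eqref{equation: plane} shows that $u_0(s)$ is an eigenvector of $b$. Since $u_0(s)/s \to (I-e)A\rho \neq 0$, no two of these eigenvectors are orthogonal when $s \neq 0$ is small. They therefore share one eigenvalue $\lambda$. As they span a dense subspace of $\rho^\perp$, we get $b=\lambda(I-e)$. Thus $e \in \cS$.

\medskip
\noindent\emph{Case 2: $b^*\rho \neq 0$.} Take $A=b^*$. The range of $A$ is orthogonal to $\rho$, so $\{I,A,A^*\}$ is a basis of $\cS$. Put $v(s)=Au(s)$. Then $u(s)=\rho+sv(s)$, and the $v(s)$ span a dense subspace of $\rho^\perp$. By \eqref{equation: plane}, for small $s \neq 0$ there are scalars $f(s),g(s)$ with
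\[ bv(s)=f(s)v(s)+g(s)\rho. \]
The kernel $K(s,t)=\la v(s),v(t) \ra$ has $K(0,0)=c^2$, where $c=\|A\rho\|>0$, and it satisfies
\[ K(s,t)=\la bv(s),\rho+tv(t) \ra=g(s)+\bar{t}f(s)K(s,t). \]
So near the origin $1/K(s,t)=(1-\bar{t}f(s))/g(s)$ is an affine function of $\bar t$. By Hermitian symmetry it is also an affine function of $s$. Hence there are $\alpha \in \bC$ and a real $\gamma$ with
\[ K(s,t)=\frac{c^2}{(1-\alpha s)(1-\bar\alpha\bar t)-\gamma s\bar t}. \]
The inequality $|K(s,0)|^2 \leq K(s,s)K(0,0)$ gives $\gamma \geq 0$.

Let $A'=\alpha I+\sqrt{\gamma}S_{1,0}$. Summing a geometric series shows that
\[ K(s,t)=\la (I-sA')^{-1}ce_0,(I-tA')^{-1}ce_0 \ra. \]
Therefore $A^n(A\rho) \mapsto (A')^nce_0$ defines a unitary from $\rho^\perp$ onto the cyclic subspace of $A'$ generated by $e_0$, and this unitary intertwines $A$ with $A'$. If $\gamma=0$, then $\dim \cH=2$, which is excluded. So $\gamma>0$, and $\cH$ has an orthonormal basis $f_0=\rho,f_1,f_2,\dots$ with
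\[ Af_0=cf_1, \qquad Af_n=\alpha f_n+\sqrt{\gamma}f_{n+1} \quad (n \geq 1). \]
Thus $(A-\alpha I)/\sqrt{\gamma}$ is unitarily equivalent to $S_{a,\tau}$, with $a=c/\sqrt{\gamma}$ and $\tau=-\alpha/\sqrt{\gamma}$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{theorem: classification}
Let $T \in \bofh$ be irreducible. If $\cH$ is infinite-dimensional, assume that $W^1(T) \neq W^1(\dot T)$. The following are equivalent.
\begin{enumerate}
\item $T$ has the Smith-Ward property.
\item $\cS_T$ has the LP.
\item $\cS_T$ is $C^*$-nuclear.
\item $\cS_T$ is not a nuclearity detector.
\item Either $\cS_T$ contains a rank one projection, or it is unitarily equivalent to $\cS_{S_{a,\tau}}$ for some $a>0$ and $\tau \in \bC$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{lemma: easy implications} gives (1)$\Leftrightarrow$(2) and (3)$\Rightarrow$(2)$\Rightarrow$(4). Propositions \ref{proposition: rank one} and \ref{proposition: shifts} give (5)$\Rightarrow$(3).

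Assume (4). If $\dim \cH \leq 2$, then $\cS_T$ contains a rank one projection. Otherwise \eqref{equation: standing} holds. If $\cH$ is infinite-dimensional, then the compact convex sets $W^1(\dot T) \subsetneq W^1(T)$ have different support functions. So for some $\theta$, the maximum $\lambda$ of the spectrum of $\operatorname{Re}(e^{i\theta}T)$ lies outside the essential spectrum. If $\cH$ is finite-dimensional, let $\theta=0$ and let $\lambda$ be the top eigenvalue of $\operatorname{Re}T$. In both cases $\lambda I-\operatorname{Re}(e^{i\theta}T)$ is non-zero, positive, Fredholm and not invertible. Propositions \ref{proposition: special vector} and \ref{proposition: normal form} now give (5).
\end{proof}

\begin{theorem}\label{theorem: matrices and compacts}
An irreducible matrix or irreducible compact operator $T$ has the Smith-Ward property if and only if, for some real $\theta$, the operator $\operatorname{Re}(e^{i\theta}T)$ is a scalar plus an operator of rank at most one.
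\end{theorem}

\begin{proof}
For a non-zero compact operator in infinite dimensions, $W^1(\dot T)=\{0\} \neq W^1(T)$. Since $S_{a,\tau}$ is not a scalar plus a compact operator, only the first alternative in Theorem \ref{theorem: classification}(5) can occur. When $\dim \cH \geq 2$, irreducibility prevents $\operatorname{Re}(e^{i\theta}T)$ from being scalar, so that alternative is the stated condition. The case $\dim \cH=1$ is trivial.
\end{proof}

The Volterra operator is irreducible and its real part has rank one, so it has the Smith-Ward property. In contrast, for a compact unilateral weighted shift with non-zero weights, every non-zero element of the operator system has infinite rank. Each such shift therefore fails the Smith-Ward property and spans a nuclearity detector. For $3 \times 3$ matrices the answer can be read off from the numerical range.

\begin{corollary}
An irreducible $T \in M_3$ has the Smith-Ward property if and only if the boundary of its numerical range contains a segment.
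\end{corollary}

\begin{proof}
A segment forces some $\operatorname{Re}(e^{i\theta}T)$ to have a multiple top eigenvalue, and hence to be a scalar plus a rank one matrix. Conversely, let $\cS_T=\spn\{I,A,e\}$, where $A=A^*$ and $e$ is the projection onto $\bC\rho$. The unit vectors of $\rho^\perp$ give points on one supporting line of the numerical range. If they gave only one point, then $A$ would compress to a scalar on $\rho^\perp$. A non-zero vector orthogonal to $\rho$ and $A\rho$ would then be a common eigenvector for $\cS_T$, contrary to irreducibility.
\end{proof}

\begin{remark}\label{remark: hypothesis}
The second family in Theorem \ref{theorem: classification} is needed. The operator $S_{a,\tau}$ is irreducible: $e_0$ is cyclic, and the projection onto $\bC e_0$ lies in $C^*(S_{a,\tau})$ when, for instance, $\tau=0$ and $a \neq 1$, as a spectral projection of $S_{a,0}^*S_{a,0}$. For $\tau=0$ and $a>2$ its numerical range is larger than the unit disc, which is its essential numerical range. Its operator system contains no non-zero compact operator.

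The hypothesis on numerical ranges is also needed. Take an irreducible $T$ for which $W^1(T)$ and $W^1(\dot T)$ are the same triangle. One can be obtained from a diagonal operator whose eigenvalues have distinct real parts, lie inside the triangle and accumulate at its vertices, by adding to the imaginary part a suitably small rank one operator with no zero matrix entries. Then $\cS_T$ is completely order isomorphic to $\bC^3$, so it is $C^*$-nuclear, but it belongs to neither family.
\end{remark}

Two questions remain beyond the reach of our argument. The first concerns irreducibility, which we used in Lemmas \ref{lemma: lines} and \ref{lemma: orthogonal vector} but not in Theorem \ref{theorem: criterion}.

\begin{problem}
Which reducible matrices have the Smith-Ward property?
\end{problem}

The second is suggested by Arveson's boundary theorem \cite{Ar72}, in which the relevant hypothesis involves all matrix levels.

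\begin{problem}
Does Theorem \ref{theorem: classification} remain true, possibly with more families in (5), if one assumes only that $W^n(T) \neq W^n(\dot T)$ for some $n$?
\end{problem}

\end{document}
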